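\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mom}{\left\langle |X|^p(T)\right\rangle}

\theoremstyle{plain}
\newtheorem{mythm}{Theorem}[section]
\newtheorem{mylemma}{Lemma}[section]
\newtheorem{mycor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\title[Logarithmic dynamical bounds from a derivative estimate]{Logarithmic quantum dynamical bounds for smooth ergodic potentials from a derivative estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of power-logarithmic bounds, uniform in the phase, on the moments of the position operator for Schr\"odinger operators with analytic or Gevrey potentials over shifts and skew-shifts, when the Lyapunov exponent is uniformly positive. Kolmogorov's inequality for derivatives, applied to one entry of the transfer matrix, replaces the large deviation theorems and semialgebraic sets of earlier proofs. We recover the theorems of Jitomirskaya and Powell with smaller exponents, except for certain non-analytic one-frequency cases, which we specify.
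\end{abstract}

\maketitle

\section{Introduction}

For quasiperiodic operators with positive Lyapunov exponent, localization can fail on a dense set of phases, while slow growth of the moments of the position operator can persist for every phase. We study this growth for the operators on $\ell^2(\Z)$ given by
\begin{equation}\label{Op}
(H_{\omega,x}\psi)(n)=\psi(n-1)+\psi(n+1)+f(T_\omega^nx)\psi(n),
\end{equation}
where $T_\omega$ is a shift or a skew-shift of $\T^\nu$ and $f$ is real-valued.

Sub-polynomial bounds for all phases were proved in \cite{DT07,JM,HJ}, building on \cite{JLast}. Jitomirskaya and Powell \cite{JP} improved them to power-logarithmic bounds for analytic and Gevrey $f$. They approximate the set of phases with a large transfer matrix by a semialgebraic set. When $\nu>1$, they then combine a large deviation theorem with a bound on the number of visits of an orbit to such a set. Shamis and Sodin \cite{SS} and Liu \cite{Liu} found other proofs, which extend to long-range operators and to $\Z^d$; see also \cite{LPW,LPT}. These proofs also take large deviation theorems as input.

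Our proof looks only at the phase where the transfer matrix is largest. There, some entry $g$ of the $k$-step transfer matrix has size at least $\frac12e^{kL(E)}$, simply because a maximum is at least an average. The $k$-th derivatives of $g$ are at most $(Ck^\kappa)^k$ for a fixed $\kappa$. Kolmogorov's inequality turns this into
\[
\norm{\nabla g}_\infty\le Ck^\kappa\norm{g}_\infty .
\]
So $g$ is exponentially large on a ball whose radius is a power of $k$, and every orbit enters that ball in polynomial time. Since $g$ is a Dirichlet determinant, such a visit produces a barrier that confines the wave packet for an exponentially long time.

The scheme of finding a ball of good phases and waiting for the orbit to enter it is that of \cite{JLast,DT07,JM,HJ}. In \cite{JM,HJ}, which treat rough $f$, the ball is exponentially small. What we add is the derivative estimate, Lemma \ref{Key}. The passage from a barrier to dynamics adapts the contour integral of \cite{DT08} and the resolvent argument of \cite{JLiu}. In the one-frequency case we also interpolate determinants along an orbit, an idea from \cite{J99}.

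To state the results, let
\[
a(n,T)=\frac2T\int_0^\infty e^{-2t/T}\,\frac12\sum_{j=0,1}\left|\left\langle e^{itH_{\omega,x}}\delta_j,\delta_n\right\rangle\right|^2dt,
\qquad
\mom=\sum_{n\in\Z}(1+|n|)^pa(n,T).
\]
The logarithmic transport exponents $\beta^+_{\ln}(p)$ and $\beta^-_{\ln}(p)$ of \cite{JP} are the upper and lower limits of $\ln\mom/(p\ln\ln T)$ as $T\to\infty$. We will prove bounds of the form
\begin{equation}\label{Bound}
\limsup_{T\to\infty}\ \sup_{x\in\T^\nu}\frac{\mom}{(\ln T)^{p\gamma}}<\infty\qquad\text{for every }p>0,
\end{equation}
which imply $\beta^\pm_{\ln}(p)\le\gamma$ for every phase. Put $K=\norm f_\infty+3$. Our hypothesis on the Lyapunov exponent is
\begin{equation}\label{U}
L_0:=\inf_{|E|\le K}L(E)>0.
\end{equation}
The Gevrey classes $G^\sigma$, $\sigma\ge1$, and the condition $DC(A,c)$ are defined in Section \ref{Prelim}. The class $G^1$ consists of the analytic functions.

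\begin{mythm}\label{OneD}
Let $T_\omega$ be the shift on $\T$, let $f\in G^\sigma(\T)$, and assume \eqref{U}.
\begin{enumerate}
\item If $\omega$ is irrational, then \eqref{Bound} holds with $\liminf$ in place of $\limsup$ and $\gamma=\sigma$.
\item If $\omega\in DC(A,c)$, then \eqref{Bound} holds with $\gamma=1$ when $\sigma=1$, with any $\gamma>1$ when $1<\sigma<2$, and with any $\gamma>\max\{\sigma,A(\sigma-1)\}$ when $\sigma\ge2$.
\end{enumerate}
\end{mythm}

\begin{Remark}
The analytic bound $C(\ln T)^p$ is optimal. Liu and Wang \cite{LW} prove a matching lower bound, along a sequence of times, for the supercritical almost Mathieu operator. The upper bound quoted there is $C(\ln T)^{p+\epsilon}$.
\end{Remark}

\begin{mythm}\label{MultiD}
Let $T_\omega$ be the shift on $\T^\nu$ with $\omega\in DC(A,c)$, let $f\in G^\sigma(\T^\nu)$, and assume \eqref{U}. Then \eqref{Bound} holds with $\gamma=\sigma(A+\nu)$.
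\end{mythm}

\begin{mythm}\label{Skew}
Let $T_\omega$ be the skew-shift on $\T^\nu$ with $\omega\in DC(A,c)$, let $f\in G^\sigma(\T^\nu)$, and assume \eqref{U}. Then \eqref{Bound} holds with any $\gamma>A(\sigma+\nu-1)(1+\nu2^{\nu-1})$.
\end{mythm}

None of these theorems requires large coupling or transversality. To compare them with \cite{JP}, we note that the transversality condition printed there asks every derivative of $f$ to be nowhere zero, which no periodic function satisfies. We read it as Klein's condition \cite{K14}: at each point, some derivative of positive order is nonzero.

\begin{mycor}\label{Cor}
Suppose $L(E)>0$ for every $E\in\R$. Then \eqref{U} may be dropped from Theorems \ref{OneD}--\ref{Skew} in each of the following cases:
\begin{enumerate}
\item[(a)] $T_\omega$ is a shift and $f$ is analytic;
\item[(b)] $T_\omega$ is the shift on $\T$, $\omega\in DC(A,c)$, and $\sigma<2$;
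\item[(c)] $\nu>1$, $f=\lambda f_0$ with $f_0\in G^\sigma$ transversal and $\lambda>\lambda_0(f_0,\omega)$, and $\omega\in DC(A,c)$ for the shift or $\omega\in SDC(A,c)$, $A\le2$, for the skew-shift.
\end{enumerate}
\end{mycor}

Indeed, $L$ is continuous in case (a) by \cite{BJ,B05}, and in case (b) by \cite[Theorem 6.3]{CGYZ} or \cite[Theorem 1.1]{W}. In case (c), $L\ge\frac14\ln\lambda$ by \cite[Theorem 1.1]{K14}. (That paper is written for $\nu=2$ and states that its results hold in higher dimensions; as in \cite{JP}, we use it for all $\nu$.) These facts about $L$ are proved by large deviation methods. We use them only to pass from pointwise positivity to \eqref{U}, a step for which \cite{JP} also quotes continuity.

\begin{Remark}\label{Scope}
Corollary \ref{Cor} contains Theorems 1.2, 1.3 and 1.4 of \cite{JP} in full. Theorem 1.1 of \cite{JP} asserts both parts of our Theorem \ref{OneD} with $\gamma=\sigma+1+\epsilon$. We recover it in full for analytic $f$, and for all Diophantine $\omega$ when $\sigma<2$. For the remaining Gevrey cases we fall short of that statement in two ways.
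\begin{enumerate}
\item[(i)] We assume \eqref{U} rather than pointwise positivity.
\item[(ii)] In part (2) with $\sigma\ge2$, we reach the exponent $\sigma+1+\epsilon$ only for $A\le(\sigma+1)/(\sigma-1)$. This covers almost every $\omega$. For larger $A$ our exponent is $A(\sigma-1)+\epsilon$.
\end{enumerate}
As far as we can see, the proof in \cite{JP} does not cover these cases either. It obtains uniformity in $E$ from continuity of $L$ (see the remark after its Theorem 7.2), and continuity can fail for Gevrey $f$ \cite{XZ}. Also, its Lemma 6.2 applies only when $k^{1+\sigma+\epsilon}$ is comparable to a continued fraction denominator. Passing to all $k$ gives the exponent $A(\sigma+1)+\epsilon$, which is larger than ours. We do not know whether the stronger statement is true.
\end{Remark}

Section \ref{Prelim} fixes notation. Section \ref{Transport} reduces the theorems to finding barriers, and Section \ref{Tech} proves the derivative estimate. Theorems \ref{OneD}, \ref{MultiD} and \ref{Skew} are proved in Sections \ref{SecOne}, \ref{SecMulti} and \ref{SecSkew}.

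\section{Preliminaries}\label{Prelim}

\subsection{Schr\"odinger operators and transfer matrices}
Let $\T=\R/\Z$. The shift is $T_\omega x=x+\omega$ with $\omega\in\T^\nu$. The skew-shift is
\[
T_\omega x=(x_1+\omega,\,x_2+x_1,\dots,\,x_\nu+x_{\nu-1}),\qquad\omega\in\T.
\]
We write $f\in G^\sigma(\T^\nu)$ if $\norm{D^\alpha f}_\infty\le C^{|\alpha|+1}(\alpha!)^\sigma$ for all multi-indices $\alpha$. We write $\omega\in DC(A,c)$ if $\norm{m\cdot\omega}>c|m|^{-A}$ for all nonzero integer vectors $m$, where $\norm\cdot$ is the distance to $\Z$. Necessarily $A\ge1$. The condition $SDC(A,c)$ reads $\norm{m\omega}>c|m|^{-1}(\ln(1+|m|))^{-A}$, and implies $DC(1+\epsilon,c_\epsilon)$ for every $\epsilon>0$.

From now on \eqref{U} is assumed and $E\in[-K,K]$. Constants, and the meaning of ``$k$ large'', may depend on $f,\sigma,\nu,\omega,L_0,p$ and $\epsilon$, but never on $x$, $E$ or $k$. Set
\[
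B^E(x)=\begin{pmatrix}E-f(x)&-1\\1&0\end{pmatrix},\qquad M_k^E(x)=B^E(T_\omega^kx)\cdots B^E(T_\omega x),
\]
and fix $C_0$ with $\norm{B^E(x)^{\pm1}}\le e^{C_0}$. The Lyapunov exponent is $L(E)=\inf_k\frac1k\int\ln\norm{M_k^E(x)}dx$. Hence $\Lambda_k=\Lambda_k(E):=\max_x\ln\norm{M_k^E(x)}$ satisfies
\begin{equation}\label{Max}
L_0k\le\Lambda_k\le C_0k.
\end{equation}

Let $H_I$ be the restriction of $H=H_{\omega,x}$ to an interval $I\subset\Z$. The spectra of $H$ and of all $H_I$ lie in $\Sigma=[-K+1,K-1]$. For finite $I$ put $D_I(z)=\det(z-H_I)$. Expanding determinants along a row gives the standard formula
\begin{equation}\label{Det}
M_n^E(T_\omega^jx)=\begin{pmatrix}D_{[j+1,j+n]}(E)&-D_{[j+2,j+n]}(E)\\ D_{[j+1,j+n-1]}(E)&-D_{[j+2,j+n-1]}(E)\end{pmatrix},\qquad n\ge3.
\end{equation}

\begin{mydef}
An integer $N$ is a \emph{barrier length of order $k$} if, for every $x\in\T^\nu$ and $E\in[-K,K]$, there are $j\ge0$ and $n\ge3$ with
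\[
j+n\le N\qquad\text{and}\qquad\norm{M_n^E(T_\omega^jx)}\ge e^{L_0k/2}.
\]
\end{mydef}

\subsection{Three standard inequalities}
The first is used throughout.

\begin{mythm}[Kolmogorov \cite{Kol}]\label{Kolm}
If $h:\R\to\R$ is smooth and $h,h^{(k)}$ are bounded, then for $1\le s\le k$,
\[
\|h^{(s)}\|_\infty\le2\,\|h\|_\infty^{1-s/k}\,\|h^{(k)}\|_\infty^{s/k}.
\]
\end{mythm}

The second is needed only for the skew-shift.

\begin{mythm}[Weyl; {\cite[Lemma 2.4]{V}}]\label{Weyl}
Let $P$ be a real polynomial of degree $d\ge2$ with leading coefficient $\alpha$, where $|\alpha-u/q|\le q^{-2}$ and $\gcd(u,q)=1$. For every $\epsilon>0$,
\[
\Big|\frac1N\sum_{j=0}^{N-1}e^{2\pi iP(j)}\Big|\le C_{d,\epsilon}N^\epsilon\left(q^{-1}+N^{-1}+qN^{-d}\right)^{2^{1-d}}.
\]
\end{mythm}

The third is needed only for the case $1<\sigma<2$ of Theorem \ref{OneD}(2).

\begin{mythm}[Avalanche principle; {\cite[Proposition 2.2]{GS}}]\label{AP}
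Let $B_1,\dots,B_n\in SL_2(\R)$ satisfy $\norm{B_i}\ge\mu>n$ and $\ln\norm{B_{i+1}}+\ln\norm{B_i}-\ln\norm{B_{i+1}B_i}<\frac12\ln\mu$ for all $i$. Then, with an absolute constant $C$,
\[
\Big|\ln\norm{B_n\cdots B_1}+\sum_{i=2}^{n-1}\ln\norm{B_i}-\sum_{i=1}^{n-1}\ln\norm{B_{i+1}B_i}\Big|\le Cn/\mu.
\]
\end{mythm}

\section{Transport exponents}\label{Transport}

We first show that one large determinant, at a real energy, makes the resolvent small beyond it. Let $\chi_J$ denote the projection onto $\ell^2(J)$.

\begin{mylemma}\label{Barrier}
Let $I=[a,b]$, $j<a$, and $\operatorname{dist}(z,\Sigma)\ge\eta>0$. Then
\[
\norm{\chi_{(b,\infty)}(H-z)^{-1}\delta_j}\le\eta^{-2}\,|D_I(\operatorname{Re}z)|^{-1}.
\]
By reflection, the same bound holds for $\chi_{(-\infty,a)}$ when $j>b$.
\end{mylemma}

\begin{proof}
Let $u=(H-z)^{-1}\delta_j$, and let $u_+$ and $H_+$ be the restrictions of $u$ and $H$ to $[a,\infty)$. Let $w=(H_I-z)^{-1}\delta_a$, extended by zero. Then
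\[
(H_+-z)u_+=-u(a-1)\delta_a,\qquad(H_+-z)w=\delta_a+w(b)\delta_{b+1},
\]
and therefore
\[
u_++u(a-1)w=u(a-1)\,w(b)\,(H_+-z)^{-1}\delta_{b+1}.
\]
The left side equals $u$ on $(b,\infty)$, and the right side has norm at most $\eta^{-2}|w(b)|$. By Cramer's rule, $|w(b)|=|D_I(z)|^{-1}$. Finally, $|D_I(z)|\ge|D_I(\operatorname{Re}z)|$ because the zeros of $D_I$ are real.
\end{proof}

\begin{mythm}\label{Criterion}
If for all large $k$ there is a barrier length of order $k$ that is at most $Ck^\gamma$, then \eqref{Bound} holds. If there is one for infinitely many $k$, then \eqref{Bound} holds with $\liminf$ in place of $\limsup$.
\end{mythm}

\begin{proof}
Let $N$ be a barrier length of order $k$, and fix $x$. Apply the definition to the phases $T_\omega x$ and $T_\omega^{-N-1}x$, and use \eqref{Det}. For each $E\in[-K,K]$, this gives an interval $I$ in $[2,N+1]$ and another in $[-N,-1]$, each with $|D_I(E)|\ge\frac12e^{L_0k/2}$.

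Let $j\in\{0,1\}$, $t\ge0$ and $\eta=1/(1+t)$. Write
\[
\psi_t=e^{itH}\delta_j=\frac1{2\pi i}\oint_\Gamma e^{itz}(z-H)^{-1}\delta_j\,dz,
\]
where $\Gamma$ is the rectangle with vertices $\pm K\pm i\eta$. On $\Gamma$ we have $|e^{itz}|\le e$ and $\operatorname{dist}(z,\Sigma)\ge\eta$. So Lemma \ref{Barrier} gives
\begin{equation}\label{Tail}
\sum_{|n|>N+1}|\psi_t(n)|^2\le C(1+t)^4e^{-L_0k}.
\end{equation}
Also $(H^m\delta_j)(n)=0$ for $m<|n|-1$, so
\[
|\psi_t(n)|\le\sum_{m\ge|n|-1}\frac{(Kt)^m}{m!}\le e^{1-|n|+eKt}\le e^{1-|n|/2}\qquad\text{for }|n|>6Kt.
\]
Using \eqref{Tail} on the range $N+1<|n|\le6Kt$, we get
\[
\sum_n(1+|n|)^p|\psi_t(n)|^2\le(N+2)^p+C(1+t)^{p+4}e^{-L_0k}+C.
\]
Averaging in $t$ and $j$ yields $\mom\le CN^p$ for $T\le e^{L_0k/(p+4)}$. For the first claim take $k=\lceil(p+4)L_0^{-1}\ln T\rceil$. For the second take $T=e^{L_0k/(p+4)}$.
\end{proof}

\section{The derivative estimate}\label{Tech}

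Put $\kappa=\sigma$ for the shift and $\kappa=\sigma+\nu-1$ for the skew-shift. Let $g=g_{k,E}$ be an entry of $M_k^E(\cdot)$ with the largest supremum norm, and let $x_*$ be a point where $|g|$ is maximal. Then
\begin{equation}\label{Peak}
|g(x_*)|=\norm g_\infty\ge\tfrac12e^{\Lambda_k}\ge\tfrac12 .
\end{equation}

\begin{mylemma}\label{Key}
There is $C_1\ge1$ such that, for every unit vector $v\in\R^\nu$ and all $1\le s\le k$,
\[
\norm{\partial_v^sg}_\infty\le(C_1k^\kappa)^s\norm g_\infty .
\]
\end{mylemma}

\begin{proof}
For $1\le j\le k$, the map $T_\omega^j$ is affine, and its linear part has norm at most $Ck^{\kappa-\sigma}$. Indeed, that part is the identity for the shift, and the $j$-th power of a unipotent $\nu\times\nu$ matrix for the skew-shift. Hence
\[
\norm{\partial_v^r(B^E\circ T_\omega^j)}_\infty\le C(Ck^{\kappa-\sigma})^r(r!)^\sigma,\qquad r\ge0.
\]
By the Leibniz rule,
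\[
\norm{\partial_v^kM_k^E}_\infty\le C^k(Ck^{\kappa-\sigma})^k\sum_{r_1+\dots+r_k=k}k!\,(r_1!\cdots r_k!)^{\sigma-1}.
\]
There are at most $4^k$ terms, and each is at most $(k!)^\sigma\le k^{\sigma k}$. Since $\norm g_\infty\ge\frac12$, we obtain $\norm{\partial_v^kg}_\infty\le(Ck^\kappa)^k\norm g_\infty$ with a larger $C$. Now apply Theorem \ref{Kolm} to $h(\tau)=g(x+\tau v)$ for each $x$.
\end{proof}

\begin{mycor}\label{Ball}
Let $k$ be large and $r_k=(2C_1k^\kappa)^{-1}$. If every orbit segment $x,T_\omega x,\dots,T_\omega^{N-1}x$ meets every closed ball of radius $r_k$, then $N+k$ is a barrier length of order $k$.
\end{mycor}

\begin{proof}
By Lemma \ref{Key} with $s=1$, we have $|g|\ge\frac12\norm g_\infty$ on the ball of radius $r_k$ about $x_*$. On that ball, $\norm{M_k^E}\ge\frac14e^{L_0k}\ge e^{L_0k/2}$ by \eqref{Max} and \eqref{Peak}.
\end{proof}

\section{The case $\nu=1$}\label{SecOne}

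By a \emph{denominator} we mean the denominator $q$ of a continued fraction convergent $u/q$ of $\omega$. Since $|\omega-u/q|<q^{-2}$ and $\gcd(u,q)=1$,
\begin{equation}\label{Dense}
\text{any $q$ consecutive points of an orbit come within $2/q$ of every point of $\T$.}
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{OneD}(1)]
Given a large denominator $q$, let $k$ be the largest integer with $4C_1k^\sigma\le q$. Then $2/q\le r_k$. By \eqref{Dense} and Corollary \ref{Ball}, $q+k\le Ck^\sigma$ is a barrier length of order $k$. Theorem \ref{Criterion} applies.
\end{proof}

Now let $\omega\in DC(A,c)$. Consecutive denominators satisfy $q_{n+1}<\norm{q_n\omega}^{-1}<q_n^A/c$. So for $R\ge1$, the least denominator $q\ge R$ is at most $CR^A$. The argument just given therefore proves \eqref{Bound} with $\gamma=\sigma A$. To lower this exponent, we replace one very close approach to $x_*$ by several moderately close ones. Put $C_2=4eC_1$.

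\begin{mylemma}\label{Interp}
Let $q$ be a denominator, $N\ge2$, $1\le s\le k$, and $qs\ge C_2k^\sigma$. Suppose $j_1,\dots,j_s\in[0,N)$ are distinct integers and each $x+j_i\omega$ is within $2/q$ of $x_*$. Then
\[
\max_i\ln\norm{M_k^E(x+j_i\omega)}\ge\Lambda_k-Cs\ln N.
\]
\end{mylemma}

\begin{proof}
Lift the points $x+j_i\omega$ to real numbers $y_i$ with $|y_i-x_*|\le2/q$. They are at least $cN^{-A}$ apart. Lagrange's interpolation formula with remainder gives
\[
\norm g_\infty=|g(x_*)|\le s\Big(\frac{2N^A}c\Big)^{s-1}\max_i|g(y_i)|+\frac{(2/q)^s}{s!}\,\|g^{(s)}\|_\infty .
\]
By Lemma \ref{Key} and $s!\ge(s/e)^s$, the last term is at most
\[
\Big(\frac{2eC_1k^\sigma}{qs}\Big)^s\norm g_\infty\le\tfrac12\norm g_\infty.
\]
Absorb it into the left side and use \eqref{Peak}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{OneD}(2) for $\sigma=1$ and $\sigma\ge2$]
For large $k$, let $q$ be the least denominator with $q\ge k^{\sigma-1}(\ln k)^2$. Put $s=\lceil C_2k^\sigma/q\rceil$ and $N=qs$. Then
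\[
s\le1+\frac{C_2k}{(\ln k)^2},\qquad N\le C_2k^\sigma+Ck^{A(\sigma-1)}(\ln k)^{2A},
\]
so $s\ln N=o(k)$. Split $[0,N)$ into $s$ blocks of length $q$. By \eqref{Dense}, each block supplies an integer $j_i$ as in Lemma \ref{Interp}. For one of them, $\ln\norm{M_k^E(x+j_i\omega)}\ge L_0k-o(k)$. Thus $N+k$ is a barrier length of order $k$. It is $O(k)$ if $\sigma=1$, and in general it is $O(k^\gamma)$ for every $\gamma>\max\{\sigma,A(\sigma-1)\}$. Theorem \ref{Criterion} applies.
\end{proof}

That argument is valid for every $\sigma$. For $1<\sigma<2$ we can remove the dependence on $A$ by using Lemma \ref{Interp} at a much smaller scale $\ell$ and then multiplying the resulting matrices, in the manner of \cite{GS}.

\begin{proof}[\bf Proof of Theorem \ref{OneD}(2) for $1<\sigma<2$]
Fix $x$ and $E$, and put $\delta=L_0/10$. For large $k$, let $q$ be the least denominator with $q\ge(\ln k)^{2/(2-\sigma)}$, so that $q\le(\ln k)^C$. By \eqref{Max}, doubling $\ell$ can lower $\Lambda_\ell/\ell$ by more than $\delta/2$ at most $2C_0/\delta$ times in a row. So there is an integer $\ell$ with
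\[
4C_0q/\delta\le\ell\le Cq,\qquad\Lambda_{2\ell}\ge2\Lambda_\ell-\delta\ell.
\]
Put $s=\lceil C_2(2\ell)^\sigma/q\rceil\le Cq^{\sigma-1}$ and $N=sk$. Since $\ln k\le q^{1-\sigma/2}$, we have $s\ln N\le Cq^{\sigma/2}=o(\ell)$.

Split $[0,N)$ into $s$ blocks of length $k$. We claim that, in some block, every $j$ satisfies
\begin{equation}\label{Good}
\ln\norm{M_{2\ell}^E(x+j\omega)}\ge\Lambda_{2\ell}-\delta\ell.
\end{equation}
Suppose instead that each block contains a $j$ violating \eqref{Good}. By \eqref{Dense}, moving that $j$ by less than $q$ within its block brings $x+j\omega$ within $2/q$ of the point $x_*$ associated with $g_{2\ell,E}$. Each unit step changes the left side of \eqref{Good} by at most $2C_0$, so after the move it is still at most $\Lambda_{2\ell}-\delta\ell/2$. The $s$ resulting integers contradict Lemma \ref{Interp}, applied with $2\ell$ in place of $k$.

Let $j$ be the first integer of a block on which \eqref{Good} holds. Put $n=\lfloor k/\ell\rfloor$ and $B_i=M_\ell^E(x+(j+(i-1)\ell)\omega)$ for $1\le i\le n$. Then
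\[
\ln\norm{B_{i+1}B_i}\ge2\Lambda_\ell-2\delta\ell,\qquad\ln\norm{B_i}\le\Lambda_\ell,
\]
and hence $\ln\norm{B_i}\ge\Lambda_\ell-2\delta\ell\ge8\delta\ell$. Theorem \ref{AP} applies with $\mu=e^{8\delta\ell}$, which exceeds $k$ because $\ell\ge(\ln k)^2$. It gives
\[
\ln\norm{M_{n\ell}^E(x+j\omega)}\ge(n-1)(2\Lambda_\ell-2\delta\ell)-(n-2)\Lambda_\ell-C\ge8\delta n\ell-C\ge L_0k/2.
\]
Since $j+n\ell\le sk\le k(\ln k)^C$ uniformly in $x$ and $E$, Theorem \ref{Criterion} applies with any $\gamma>1$.
\end{proof}

\section{The case $\nu>1$}\label{SecMulti}

By Corollary \ref{Ball}, it only remains to estimate how long an orbit takes to enter a ball. We use the usual Fourier argument. Write
\[
S_N(m,x)=\frac1N\sum_{j=0}^{N-1}e^{2\pi i\,m\cdot T_\omega^jx}.
\]

\begin{mylemma}\label{Hit}
Let $a,b>0$, and suppose $|S_N(m,x)|\le C|m|^aN^{-b}$ for all $m\in\Z^\nu\setminus\{0\}$, $N$ and $x$. Then \eqref{Bound} holds with $\gamma=\kappa(a+\nu)/b$.
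\end{mylemma}

\begin{proof}
Fix a smooth $\phi\ge0$, supported in the unit ball of $\R^\nu$, with $\int\phi=1$. For $0<r<\frac12$ and $y\in\T^\nu$, regard $\phi_r=r^{-\nu}\phi((\cdot-y)/r)$ as a function on $\T^\nu$. Its Fourier coefficients have modulus $|\hat\phi(rm)|$, and $\hat\phi$ decays rapidly. Therefore
\[
\frac1N\sum_{j=0}^{N-1}\phi_r(T_\omega^jx)\ge1-CN^{-b}\sum_{m\ne0}|m|^a|\hat\phi(rm)|\ge1-C'N^{-b}r^{-a-\nu}.
\]
As soon as $N^b>C'r^{-a-\nu}$, the sum on the left is positive, so the orbit segment meets the ball of radius $r$ about $y$. Take $r=r_k$, and apply Corollary \ref{Ball} and Theorem \ref{Criterion}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{MultiD}]
Summing a geometric series gives
\[
|S_N(m,x)|\le(2N\norm{m\cdot\omega})^{-1}\le C|m|^AN^{-1}.
\]
Apply Lemma \ref{Hit} with $a=A$ and $b=1$.
\end{proof}

\section{The skew-shift case}\label{SecSkew}

\begin{proof}[\bf Proof of Theorem \ref{Skew}]
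The $i$-th coordinate of $T_\omega^jx$ is $\binom ji\omega+\sum_{l=1}^i\binom j{i-l}x_l$. Given $m\ne0$, let $d$ be the largest index with $m_d\ne0$. Then $m\cdot T_\omega^jx$ is a polynomial in $j$ of degree $d$ with leading coefficient $\alpha=m_d\omega/d!$. Put $\rho=|m|N^{-1/A}$.

If $d=1$, a geometric series gives $|S_N(m,x)|\le C\rho^A$. If $d\ge2$, Dirichlet's theorem gives coprime $u,q$ with $1\le q\le N$ and $|q\alpha-u|\le1/N$. Then
\[
c|qm_d|^{-A}<\norm{qm_d\omega}\le d!/N,
\]
so $qN^{-d}\le N^{-1}\le q^{-1}\le C\rho$. Theorem \ref{Weyl} now gives $|S_N(m,x)|\le CN^\epsilon\rho^{2^{1-d}}$.

Since also $|S_N(m,x)|\le1$, in both cases we have
\[
|S_N(m,x)|\le CN^\epsilon\rho^{2^{1-\nu}}.
\]
So Lemma \ref{Hit} applies with $a=2^{1-\nu}$ and $b=2^{1-\nu}/A-\epsilon$, for every small $\epsilon>0$. As $\epsilon\to0$, the exponent $\kappa(a+\nu)/b$ tends to $A(\sigma+\nu-1)(1+\nu2^{\nu-1})$.
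\end{proof}

\end{document}
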